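\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\Om}{\Omega}
\newcommand{\ls}{\lesssim}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}

\title{\Large\bf Optimal Sobolev extensions via reflections\\ on arbitrary outward cusps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For an arbitrary outward cuspidal domain in $\R^n$, $n\ge3$, we determine all
$1\le q<p<\infty$ for which $W^{1,p}$-functions extend to $W^{1,q}(\R^n)$, and we
show that two reflections realize all these extensions. This includes an endpoint
case left open by Koskela and Zhu. For polynomial cusps, we also describe the sets
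of exponents that a single reflection can serve.
\end{abstract}

\section{Introduction}

Let $1\le q\le p<\infty$. A bounded domain $\Om\subset\R^n$ is a
$(p,q)$-extension domain if each $u\in W^{1,p}(\Om)$ is the restriction of some
$v\in W^{1,q}(\R^n)$ with $\|v\|_{W^{1,q}(\R^n)}\le C\|u\|_{W^{1,p}(\Om)}$. One
can take $q=p$ for Lipschitz domains \cite{Stein} and for
$(\epsilon,\delta)$-domains \cite{Jones}. An outward peak violates the measure
density condition of \cite{HKT} and so forces $q<p$. Maz'ya and Poborchi
\cite{MP1,MP2} found the exact loss for peaks with a sufficiently regular profile.

The simplest way to extend a function is to compose it with a reflection over the
boundary. In the plane, this approach goes back to Gol'dshtein, Latfullin and
Vodop'yanov \cite{GLV}, and Gol'dshtein and Sitnikov \cite{GS} applied it to
polynomial cusps. Koskela and Zhu \cite{KZ1} treated polynomial cusps in higher
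dimensions, and Gol'dshtein and Ukhlov \cite{GU} later gave explicit norm
estimates in a part of the same range of exponents.

In this paper we allow every monotone profile. Throughout, $n\ge3$ and
\[
m:=n-1 .
\]
Following \cite{KZ2}, a cuspidal function is a left-continuous nondecreasing
function $\psi:(0,1]\to(0,\infty)$. We put $\psi(t)=\psi(1)$ for $1<t\le2$ and
\begin{equation}\label{domain}
\Om_\psi:=\{(t,x)\in\R\times\R^{m}:\ 0<t<2,\ |x|<\psi(t)\}.
\end{equation}
For $\psi(t)=t^s$, $s>1$, this is the model domain of \cite{KZ1}, up to a
bi-Lipschitz map of $\R^n$. The main theorem of \cite{KZ1} gives two reflections
over its boundary, which induce extension operators from $W^{1,p}$ to $W^{1,q}$ for
\[
q<\frac{np}{1+ms}\qquad\text{and for}\qquad q<\frac{(1+ms)p}{1+ms+(s-1)p},
\]
respectively. Both ranges miss the pair
\begin{equation}\label{endpoint}
(p_*,m),\qquad p_*:=\frac{m(1+ms)}{n},
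\end{equation}
for which Maz'ya and Poborchi did construct an extension operator. Koskela and Zhu
asked whether some third reflection reaches this pair. In \cite{KZ2} they also
asked for which cuspidal functions $\Om_\psi$ is a $(p,q)$-extension domain. Our
main result answers both questions. For $1\le q<p<\infty$, set
\[
\nu=\nu(p,q):=\frac{p\min\{q,m\}}{p-q}-m,\qquad
\alpha=\alpha(p,q):=
\begin{cases}\dfrac{(m-1)p}{p-m},& q=m,\\[2mm] 0,& q\ne m.\end{cases}
\]

\begin{thm}\label{main}
Let $\psi$ be a cuspidal function. There are reflections $\cR_-$ and $\cR_+$ over
$\partial\Om_\psi$, depending only on $\psi$ and $n$, such that the following are
equivalent for all $1\le q<p<\infty$.\\
$(1):$ $\Om_\psi$ is a $(p,q)$-extension domain.\\
$(2):$ We have
\begin{equation}\label{cond}
\int_0^1\Big(\frac{t}{\psi(t)}\Big)^{\nu}\Big(\log\frac et\Big)^{-\alpha}\,t^{m}\,dt<\infty .
\end{equation}
$(3):$ A bounded linear extension operator from $W^{1,p}(\Om_\psi)$ to
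$W^{1,q}(\R^n)$ is induced by $\cR_-$ if $q<m$, by $\cR_+$ if $q>m$, and by each of
them if $q=m$.
\end{thm}

For $\psi(t)=t^s$, condition \eqref{cond} says that either $(s-1)\nu<n$ or $(p,q)$
is the pair \eqref{endpoint}. Thus the endpoint is reached by a reflection, and two
well-chosen reflections make a third one unnecessary.

Condition \eqref{cond}, with $|\log(\psi(t)/t)|$ in place of $\log(e/t)$, is due to
Maz'ya and Poborchi. The most general earlier results that we know are in
\cite{KZ2}. There the condition is shown to be sufficient if $\psi(t)/t$ is
nondecreasing and tends to zero at the origin, and necessary if in addition
$\psi(2t)\le C\psi(t)$. Arbitrary $\psi$ are treated only for $\nu\le0$, where
\eqref{cond} always holds. Theorem \ref{main} removes the extra hypotheses from both
implications, and it replaces the extension operators by compositions.

Can one reflection do the work of both? For polynomial cusps we give a complete
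answer: a reflection can do whatever a linear operator can, but neither covers the
whole range. Given $s>1$ and $q\ne m$, let
\[
\beta(p,q):=\frac1{m-q}\Big(\frac{(1+ms)q}{p}-q-1\Big).
\]

\begin{thm}\label{single}
Let $\psi(t)=t^s$ with $s>1$. Let $\cS$ be any set of pairs $(p,q)$,
$1\le q<p<\infty$, for which $\Om_\psi$ is a $(p,q)$-extension domain. The following
are equivalent.\\
$(1):$ One reflection over $\partial\Om_\psi$ induces a bounded linear extension
operator from $W^{1,p}(\Om_\psi)$ to $W^{1,q}(\R^n)$ for all $(p,q)\in\cS$.\\
$(2):$ One linear extension operator $E$, defined on the Lipschitz functions on
$\Om_\psi$, satisfies $\|Eu\|_{W^{1,q}(\R^n)}\le C(p,q)\|u\|_{W^{1,p}(\Om_\psi)}$ for
all $(p,q)\in\cS$.\\
$(3):$ $\beta(p_1,q_1)<\beta(p_2,q_2)$ whenever $(p_1,q_1),(p_2,q_2)\in\cS$ and
$q_1<m<q_2$.
\end{thm}

In this notation, \eqref{cond} for $\psi(t)=t^s$ reads
\begin{equation}\label{range}
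\beta(p,q)<s\ \text{ if } q<m,\qquad p\ge p_*\ \text{ if } q=m,\qquad
\beta(p,q)>1\ \text{ if } q>m .
\end{equation}
The values $s$ and $1$ are approached by admissible pairs. Hence $(3)$ fails for the
full range, and the number two in Theorem \ref{main} cannot be reduced.

Both theorems rest on one construction. A reflection sends the cross-section
$\{t=\tau\}$ of the cusp to a hypersurface that wraps around the tip. In \cite{KZ1}
this hypersurface is a cylinder of radius $\tau$ or $\tau^s$. We use instead a tube
that widens from a radius $a(\tau)$ towards a radius $b(\tau)$ as it approaches the
tip. This improves the distortion by the factor $\log^{1-q}(b/a)$, which is the gain
that a logarithmic cut-off function gives in the work of Maz'ya and Poborchi.

\section{Preliminaries}

We write $X\ls Y$ if $X\le CY$, and $X\sim Y$ if $X\ls Y\ls X$. Constants may depend
on $n$, $p$, $q$, the domain, and the reflection or operator at hand. We use the
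abbreviation
\[
\kappa:=\frac{pq}{p-q},
\]
so that $\nu=\kappa-m$ when $q\le m$. Let $\widehat{\R^n}=\R^n\cup\{\infty\}$. Our
terminology is that of \cite{KZ1}.

\begin{defn}
Let $\Om\subset\R^n$ be a bounded domain with $|\partial\Om|=0$. A reflection over
$\partial\Om$ is a homeomorphism $\cR$ of $\widehat{\R^n}$ that fixes $\partial\Om$
pointwise and interchanges $\Om$ and $\widehat{\R^n}\setminus\overline\Om$. Put
$E_\cR u=u$ on $\Om$ and $E_\cR u=u\circ\cR$ outside $\overline\Om$. We say that
$\cR$ induces a bounded linear extension operator from $W^{1,p}(\Om)$ to
$W^{1,q}(\R^n)$, or briefly a $(p,q)$-extension, if $E_\cR$ is bounded from
$W^{1,p}(\Om)$ to $W^{1,q}(U)$ for some open set $U\supset\overline\Om$.
\end{defn}

In that case, multiplying $E_\cR u$ by a fixed cut-off function that equals $1$ on
$\overline\Om$ shows that $\Om$ is a $(p,q)$-extension domain. All these notions are
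invariant under bi-Lipschitz maps of $\R^n$, which act on reflections by conjugation.

We call $\psi:[0,2]\to[0,\infty)$ \emph{normalized} if it is nondecreasing,
$e^{-3}$-Lipschitz and vanishes exactly at $0$. We define $\Om_\psi$ by
\eqref{domain} for such functions too. The next lemma is a version of the shearing
argument of \cite{KZ2}.

\begin{lem}\label{normal}
For each cuspidal function $\psi$ there are a normalized function $\hat\psi$ and a
bi-Lipschitz map of $\R^n$ that takes $\Om_\psi$ onto $\Om_{\hat\psi}$. Condition
\eqref{cond} holds for $\psi$ if and only if it holds for $\hat\psi$.
\end{lem}

\begin{proof}
Dilations in $x$ do not affect \eqref{cond}. So we may assume that $\psi(1)=1/2$, and
it suffices to make $\hat\psi$ $1$-Lipschitz. For $0\le r<1/2$, let
$g(r)=\inf\{t>0:\psi(t)>r\}\in[0,1]$. Then $g$ is nondecreasing, $g(0)=0$, and
$\Om_\psi=\{|x|<1/2,\ g(|x|)<t<2\}$. With $\chi(t)=\min\{1,\max\{0,2-t\}\}$, the map
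\[
(t,x)\mapsto\big(t+\chi(t)\min\{|x|,1/2\},\,x\big)
\]
is bi-Lipschitz and takes $\Om_\psi$ onto the open set
$\{|x|<1/2,\ g(|x|)+|x|<t<2\}$. The cross-section of this set at $t$ is an open ball
centered at the origin; let $\hat\psi(t)$ be its radius. As $g$ is nondecreasing,
$\hat\psi$ is nondecreasing and $1$-Lipschitz, and
\[
\min\{t/2,\psi(t/2)\}\le\hat\psi(t)\le\min\{t,\psi(t)\}.
\]
This gives the last claim for $\nu>0$. For $\nu\le0$ both integrands are bounded,
because $\nu+m>0$.
\end{proof}

The following estimate is the elementary direction of Ukhlov's description of
composition operators \cite{Ukhlov}; compare \cite{GU,KZ1}.

\begin{lem}\label{comp}
Let $\psi$ be normalized, $\Om=\Om_\psi$ and $U=B(0,3)$. Let $\cR$ be a reflection
over $\partial\Om$ that is locally bi-Lipschitz on $U\setminus(\Om\cup\{0\})$. Define
$K_q$ almost everywhere on $\cR(U\setminus\overline\Om)$ by
\[
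K_q(\cR(z)):=\frac{|D\cR(z)|^q}{|J_\cR(z)|}.
\]
If $K_q\in L^{p/(p-q)}$, then $E_\cR:W^{1,p}(\Om)\to W^{1,q}(U)$ is bounded.
\end{lem}

\begin{proof}
Let $u\in W^{1,p}(\Om)$ and $v=E_\cR u$. Near a boundary point other than $0$, the
domain is Lipschitz, and so $u$ is a $W^{1,p}$-limit of Lipschitz functions. Their
reflected extensions are Lipschitz near that point and converge there in $W^{1,p}$.
Hence $v\in W^{1,p}_{\rm loc}(U\setminus\{0\})$. The chain rule, a change of variables
and H\"older's inequality give
\[
\int_{U\setminus\overline\Om}|Dv|^q\le\int_{\cR(U\setminus\overline\Om)}|Du|^qK_q
\le\|K_q\|_{L^{p/(p-q)}}\|Du\|_{L^p(\Om)}^q .
\]
If $u$ is bounded, then $v\in W^{1,q}(U\setminus\{0\})=W^{1,q}(U)$, and the Poincar\'e
inequality in $U$ yields $\|v\|_{L^q(U)}\ls\|Dv\|_{L^q(U)}+\|u\|_{L^q(\Om)}$. The
general case follows because $E_\cR$ commutes with truncations.
\end{proof}

Away from the tip we will use Tukia's theorem \cite[Theorem A]{Tukia}.

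\begin{lem}\label{tukia}
Every bi-Lipschitz embedding of a circle into $\R^2$ extends to a bi-Lipschitz
homeomorphism of $\R^2$.
\end{lem}

\section{Main Results}

By Lemma \ref{normal}, we may assume from now on that $\psi$ is normalized. In
particular, $\psi(t)\le e^{-3}t$. We write $\Om=\Om_\psi$.

\subsection{Reflection $\cR_{a,b}$ over $\partial\Om_\psi$}

Let $0<\tau_0\le1$, let $a,b:(0,\tau_0]\to(0,\infty)$ be locally Lipschitz, and put
$L:=\log(b/a)$. We call $(a,b)$ \emph{admissible} if
\begin{equation}\label{adm1}
e\psi(\tau)\le a(\tau),\qquad 1\le L(\tau)\le\log\frac{\tau}{b(\tau)}
\end{equation}
for all $\tau$, and
\begin{equation}\label{adm2}
0\le\frac{a'}{a}\le\frac1\psi,\qquad 0\le\frac{b'}{b}\le\frac1\psi
\end{equation}
almost everywhere. This subsection is devoted to the proof of the following result.

\begin{prop}\label{key}
For every admissible pair $(a,b)$ there is a reflection $\cR=\cR_{a,b}$ over
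$\partial\Om$ with the following property. Let $1\le q<p<\infty$ and
\[
w_q(\tau):=\tau^qL(\tau)^{1-q}\max\{a(\tau)^{m-q},b(\tau)^{m-q}\}.
\]
Then $E_\cR:W^{1,p}(\Om)\to W^{1,q}(B(0,3))$ is bounded whenever the function
\begin{equation}\label{Theta}
\Theta_{p,q}:=\big(w_q\psi^{-m}\big)^{\frac p{p-q}}\psi^m
\end{equation}
is integrable over $(0,\tau_0)$.
\end{prop}

In the proof, functions of one variable are evaluated at $\tau$ unless another
argument is shown.

\medskip\noindent\textbf{The tubes.}
For $0<t\le\tau\le\tau_0$, set
\[
y:=\log\frac\tau t,\qquad \mu:=\frac{y}{1+y},\qquad F(t,\tau):=a^{1-\mu}b^{\mu}.
\]
Then
\[
F_t=-\frac{FL}{t(1+y)^2},\qquad
F_\tau=F\Big((1-\mu)\frac{a'}a+\mu\frac{b'}b+\frac{L}{\tau(1+y)^2}\Big).
\]
Since $L\le\tau/\psi$, \eqref{adm2} gives
\begin{equation}\label{Ftau}
\frac{FL}{\tau(1+y)^2}\le F_\tau\le\frac{2F}{\psi}.
\end{equation}
As $t$ increases from $0$ to $\tau$, $F$ decreases from $b$ to $a$. Hence there is
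exactly one $c=c(\tau)$ with $F(c,\tau)=c$, and $a<c<b\le\tau/e$. Let
$Y:=\log(\tau/c)$. By \eqref{adm1}, $L\le Y$. For $c\le t\le\tau$ we have
$F/t\le c/t=e^{y-Y}$ and $1+Y\le(1+y)e^{Y-y}$. Therefore
\begin{equation}\label{Ft}
-1\le F_t\le0\qquad\text{for }c\le t\le\tau .
\end{equation}
The function $c$ is locally Lipschitz, because $F$ is and $\partial_t(t-F)\ge1$.
Moreover, $c'=F_\tau/(1-F_t)$, evaluated at $t=c$. By \eqref{Ftau} and \eqref{Ft},
\begin{equation}\label{cprime}
\frac{cL}{2\tau(1+Y)^2}\le c'\le\frac{2c}{\psi}.
\end{equation}

\medskip\noindent\textbf{The reflection near the tip.}
We work in the half-plane $H=\{(t,r):r\ge0\}$, where $r$ stands for $|x|$. Define
$G:(0,\tau_0]\times[0,1]\to H$ by
\[
G(\tau,\sigma):=
\begin{cases}
\sqrt2\,c\,\big(-\cos\frac{9\pi\sigma}4,\ \sin\frac{9\pi\sigma}4\big),
   &0\le\sigma\le\frac13,\\[1mm]
\big(T,F(T,\tau)\big),\quad T:=c+(3\sigma-1)(\tau-c),
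   &\frac13\le\sigma\le\frac23,\\[1mm]
\big(\tau,\ a-(3\sigma-2)(a-\psi)\big),
   &\frac23\le\sigma\le1 .
\end{cases}
\]
The curve $G(\tau,\cdot)$ runs along a circle from the negative axis to $(c,c)$, then
along the graph of $F(\cdot,\tau)$ to $(\tau,a)$, and then down to $(\tau,\psi)$. The
functions $c$ and $F(t,\cdot)$ are strictly increasing, and $F(t,\tau)\le t$ exactly
when $t\ge c(\tau)$. So the three formulas give bijections onto
\begin{align*}
A_1&:=\{(t,r)\in H:\ r\ge t,\ 0<t^2+r^2\le2c(\tau_0)^2\},\\
A_2&:=\{(t,r):\ 0<t\le\tau_0,\ a(t)\le r\le\min\{t,F(t,\tau_0)\}\},\\
A_3&:=\{(t,r):\ 0<t\le\tau_0,\ \psi(t)\le r\le a(t)\}.
\end{align*}
These sets overlap only along the curves $\sigma=1/3$ and $\sigma=2/3$. Each of the
three bijections is locally bi-Lipschitz; for the inverses this follows from the
lower bounds in \eqref{Ftau} and \eqref{cprime}. Also
$|G(\tau,\sigma)|\le\sqrt2\tau$. Consequently,
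\[
\Phi(\tau,\sigma\psi(\tau)):=G(\tau,\sigma),\qquad\Phi(0):=0,
\]
is a homeomorphism of $P_0:=\{0\le t\le\tau_0,\ 0\le r\le\psi(t)\}$ onto
$A_1\cup A_2\cup A_3\cup\{0\}$. It fixes the graph of $\psi$, and away from $0$ it
changes the second coordinate by a factor that is locally bounded above and below.

\medskip\noindent\textbf{The reflection away from the tip.}
Let $P:=\{\tau_0\le t\le2,\ 0\le r\le\psi(t)\}$, and let $P'$ be the closure of
$H\setminus(P\cup P_0\cup\Phi(P_0))$ in $H\cup\{\infty\}$. The boundary of $P'$
consists of the curve $G(\tau_0,\cdot)$, the upper and right sides of $P$, and an arc
of the axis through $\infty$. Let $\iota(z)=z/|z|^2$. Both $P$ and $\iota(P')$ are
closed Lipschitz Jordan domains, so their boundaries are bi-Lipschitz images of a
circle. Map $\partial P$ onto $\partial\iota(P')$ by $\iota\circ\Phi$ on the left
side, by $\iota$ on the upper and right sides, and affinely on the lower side. This
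map is bi-Lipschitz, and by Lemma \ref{tukia} it extends to a bi-Lipschitz map
$f:P\to\iota(P')$. In each of the two domains, the rest of the boundary meets the side
on the axis at right angles, so $r$ is comparable to the distance to that side. Thus
$f$ preserves $r$ up to a bounded factor. We set $\Phi:=\iota\circ f$ on $P$.

Now rotate about the axis. If $|\omega|=1$ and $\Phi(\tau,\rho)=(t,r)$, put
$\cR(\tau,\rho\omega):=(t,r\omega)$. This is a homeomorphism of $\overline\Om$ onto
$\widehat{\R^n}\setminus\Om$ that fixes $\partial\Om$. We define $\cR$ on
$\widehat{\R^n}\setminus\Om$ as its inverse and obtain a reflection. Off the points
$0$, $\infty$ and $\cR(\infty)$, it is locally Lipschitz on each of finitely many
closed pieces, and hence locally Lipschitz. Being an involution, it is locally
bi-Lipschitz there. The function $K_q$ of Lemma \ref{comp} is bounded on the part of
its domain where $\tau\ge\tau_0$.

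\medskip\noindent\textbf{The distortion.}
Let $(t,r)=G(\tau,\sigma)$, so that $\cR(t,r\omega)=(\tau,\sigma\psi\omega)$, and let
$\Delta:=|\det DG|$. As functions of $(t,r)$, the parameters satisfy
$|\nabla\tau|=|G_\sigma|/\Delta$ and $|\nabla\sigma|=|G_\tau|/\Delta$. In the $m-1$
angular directions, $\cR$ stretches by $\sigma\psi/r$. Since $0\le\psi'\le1$, at almost
every point $(t,r\omega)$ we have
\[
|D\cR|\ls\frac{|G_\sigma|+\psi|G_\tau|}{\Delta}+\frac{\sigma\psi}r,\qquad
|J_\cR|=\frac{\psi^m}{\Delta}\Big(\frac\sigma r\Big)^{m-1}.
\]

On $A_1$ we have $|G_\sigma|\sim c$, $|G_\tau|\sim c'$, $\Delta\sim cc'$ and
$r\sim\sigma c$. The upper bound in \eqref{cprime} gives $|D\cR|\ls1/c'$, and then the
lower bound gives
\[
\psi^mK_q\ls c^m(c')^{1-q}\ls\tau^qL^{1-q}c^{m-q}\,e^{-Y}(1+Y)^{2q-2}\ls w_q .
\]

On $A_2$ we have $G_\sigma=3(\tau-c)(1,F_t)$ and $G_\tau=T_\tau(1,F_t)+(0,F_\tau)$. By
\eqref{Ftau}--\eqref{cprime},
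\[
|G_\sigma|\sim\tau,\qquad\Delta\sim\tau F_\tau,\qquad
|G_\tau|\ls1+c'+F_\tau\ls\frac\tau\psi,\qquad\frac\psi r=\frac\psi F\le\frac2{F_\tau}.
\]
Thus $|D\cR|\ls1/F_\tau$. Since $a\le F\le b$ and $T\ge(3\sigma-1)\tau$, the lower
bound in \eqref{Ftau} yields
\[
\psi^mK_q\ls\tau F^{m-1}F_\tau^{1-q}\le\tau^qL^{1-q}F^{m-q}(1+y)^{2q-2}
\le w_q\Big(\log\frac e{3\sigma-1}\Big)^{2q-2}.
\]

On $A_3$ we have $|G_\sigma|=\Delta\sim a$, $|G_\tau|\ls1+a'\ls a/\psi$ and
$\psi\le r\le a$. Thus $|D\cR|\ls1$. Since $1\le L\le\tau/a$,
\[
\psi^mK_q\ls a^m\le\tau^qL^{1-q}a^{m-q}\le w_q .
\]

The volume element in $\Om$ is $\psi^m\sigma^{m-1}\,d\tau\,d\sigma\,d\omega$, and every
power of $\log(e/(3\sigma-1))$ is integrable over $(1/3,2/3)$. Hence
\[
\int_{\Om\cap\{\tau<\tau_0\}}K_q^{\frac p{p-q}}\ls\int_0^{\tau_0}\Theta_{p,q}\,d\tau,
\]
and Proposition \ref{key} follows from Lemma \ref{comp}.\qed

\subsection{Proof of Theorem \ref{main}}

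We have already noted that $(3)$ implies $(1)$. We prove the other two implications
separately, beginning with $(2)\Rightarrow(3)$.

\begin{thm}\label{suff}
There are reflections $\cR_\pm$ over $\partial\Om$ such that, whenever \eqref{cond}
holds, $\cR_-$ induces a $(p,q)$-extension if $q\le m$ and $\cR_+$ does so if $q\ge m$.
\end{thm}

\begin{proof}
Let $\lambda(t):=\log\big(t/(e^3\psi(t))\big)\ge0$. We will choose a locally Lipschitz
function $\eps$ on $(0,1]$ with
\begin{equation}\label{eps}
0\le\eps\le\frac14,\qquad0\le\eps'(t)\lambda(t)\le\frac1{4t},\qquad
\lim_{t\to0}\eps(t)=0 .
\end{equation}
Given such a function, let $\tau_0=1$ and
\[
a_-:=e\psi,\quad b_-:=\psi e^{2+\eps\lambda},\qquad
a_+:=te^{-2-2\eps\lambda},\quad b_+:=te^{-1-\eps\lambda}.
\]
For both pairs, $L=1+\eps\lambda$ and \eqref{adm1} holds. By \eqref{eps},
$-\psi'/\psi\le(\eps\lambda)'\le1/(2t)$. Hence the four logarithmic derivatives lie
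between $0$ and $1/t+2\psi'/\psi\le1/\psi$, which is \eqref{adm2}. We put
$\cR_\pm:=\cR_{a_\pm,b_\pm}$. Inserting the definitions into \eqref{Theta}, we find
\begin{equation}\label{off}
\Theta_{p,q}(t)\ls(t/\psi)^{\nu+C\eps(t)}\,t^m,\qquad C=C(n,p,q),
\end{equation}
for $\cR_-$ if $q\le m$ and for $\cR_+$ if $q\ge m$. For $q=m$ and both reflections we
have, more precisely,
\begin{equation}\label{on}
\Theta_{p,m}(t)=(t/\psi)^{\nu}(1+\eps\lambda)^{-\alpha}\,t^m .
\end{equation}
It remains to choose $\eps$ so that \eqref{cond} always implies the integrability of
$\Theta_{p,q}$. Write
\[
N(\theta):=\int_0^1(t/\psi)^\theta\,t^m\,dt ,
\]
a nondecreasing function of $\theta$.

If $N(\nu(p,q))<\infty$ for every pair satisfying \eqref{cond}, we take $\eps\equiv0$
and use \eqref{off}.

Otherwise, some pair satisfies \eqref{cond} although $N(\nu)=\infty$. It must be of the
form $(p_0,m)$. Let $\nu_0>0$ and $\alpha_0$ be its exponents, and let $g$ be the
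corresponding integrand in \eqref{cond}. All powers of $\log(e/t)$ are integrable, so
by H\"older's inequality, \eqref{cond} implies $N(\theta)<\infty$ for all $\theta<\nu$.
It follows that $N(\theta)<\infty$ exactly for $\theta<\nu_0$. As
$\nu(p,m)=m^2/(p-m)$ is injective in $p$, it also follows that every other pair
satisfying \eqref{cond} has $\nu<\nu_0$. For those pairs, the right-hand side of
\eqref{off} is integrable for any $\eps$ as in \eqref{eps}. So only $(p_0,m)$ has to
be considered.

Integrating $g$ over $(t/2,t)$ and using the monotonicity of $\psi$, we get
$(t/\psi(t))^{\nu_0}\ls t^{-n}\log^{\alpha_0}(e/t)$. Hence $1+\lambda(t)\ls\log(e/t)$.
We can therefore choose $1=t_0>t_1>\dots\to0$ so that
\[
\int_{t_{i+1}}^{t_i}\frac{dt}{t(1+\lambda)}\ge1\qquad\text{and}\qquad
\int_0^{t_{i+1}}g\,dt\le2^{-i}\qquad\text{for all }i\ge0 .
\]
Let $\eps(t_i)=1/(i+4)$, and let $\eps'$ be a constant multiple of $1/(t(1+\lambda))$
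on each interval $(t_{i+1},t_i)$. The constants lie in $(0,1/4)$, so \eqref{eps} holds.
Moreover,
\[
\int_0^1g\,\eps^{-\alpha_0}\,dt\le\sum_{i\ge0}(i+5)^{\alpha_0}\int_0^{t_i}g\,dt<\infty .
\]
Where $\nu_0\lambda\ge\log(e/t)$, \eqref{on} gives $\Theta_{p_0,m}\ls g\,\eps^{-\alpha_0}$.
Elsewhere $(t/\psi)^{\nu_0}\ls1/t$, and $\Theta_{p_0,m}$ is bounded. Thus
$\Theta_{p_0,m}$ is integrable, and Proposition \ref{key} completes the proof.
\end{proof}

For $(1)\Rightarrow(2)$ we test, as Maz'ya and Poborchi do, with sums of functions of
$t$ alone. We avoid the doubling condition by adapting their supports to the level
sets of $\psi$. For an interval $I=(t_I,t_I+\ell)\subset(0,1)$ with $t_I>0$, let
\[
\delta:=\psi(t_I),\qquad u_I(t,x):=\operatorname{dist}(t,\R\setminus I),\qquad
Z_I:=I\times\{|x|<\ell\}.
\]

\begin{lem}\label{lower}
Suppose that $\delta\le\ell$, and that $v\in W^{1,1}(Z_I)$ equals $u_I$ on
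$Z_I\cap\Om$. Then
\begin{equation}\label{low1}
\int_{Z_I}|Dv|^q\gtrsim M_I:=
\begin{cases}
\ell^{1+q}\delta^{m-q},&1\le q<m,\\
\ell^n\log^{1-m}(e\ell/\delta),&q=m,\\
\ell^n,&q>m .
\end{cases}
\end{equation}
If $1\le q_1<m<q_2$ and $\delta\le\varrho\le\ell$, then for at least one $i\in\{1,2\}$
we have
\begin{equation}\label{low2}
\int_{Z_I}|Dv|^{q_i}\gtrsim\ell^{1+q_i}\varrho^{m-q_i}.
\end{equation}
The constants depend only on $n$ and the exponents.
\end{lem}

\begin{proof}
Let $\bar v(t)$ be the mean of $v(t,\cdot)$ over $\{|x|<\ell\}$. For almost every
$t\in I$, the function $v(t,\cdot)$ is the constant $u_I(t)$ on $\{|x|<\delta\}$.
Integration along rays gives
\[
|u_I(t)-\bar v(t)|\ls\int_{\delta<|x|<\ell}|Dv(t,x)|\,|x|^{1-m}\,dx .
\]
If $\xi$ is the mean of $\bar v$ over $I$, then
\[
\int_I|\bar v-\xi|\,dt\le\ell\int_I|\bar v'|\,dt\ls\ell^{1-m}\int_{Z_I}|Dv| .
\]
Since $\int_I|u_I-\xi|\,dt\gtrsim\ell^2$ for every constant $\xi$, we conclude that
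\begin{equation}\label{weighted}
\ell^2\ls\int_{Z_I}|Dv|\,W,\qquad W:=\max\{|x|,\delta\}^{1-m}.
\end{equation}
Let $q'$ be the exponent conjugate to $q$. The norm of $W$ in $L^{q'}(Z_I)$ is at most
$C\ell^{1-1/q}$ times $\delta^{1-m/q}$, $\log^{1-1/m}(e\ell/\delta)$ or $\ell^{1-m/q}$,
according as $q<m$, $q=m$ or $q>m$. So \eqref{low1} follows from H\"older's inequality.
Finally, apply H\"older's inequality in \eqref{weighted} with $q_1$ on $\{|x|>\varrho\}$
and with $q_2$ on $\{|x|<\varrho\}$. This gives
\[
\ell^2\ls\sum_{i=1}^2\ell^{1-1/q_i}\varrho^{1-m/q_i}\|Dv\|_{L^{q_i}(Z_I)},
\]
and hence \eqref{low2}.
\end{proof}

\begin{thm}\label{nec}
If $\Om$ is a $(p,q)$-extension domain, $1\le q<p<\infty$, then \eqref{cond} holds.
\end{thm}

\begin{proof}
We may assume that $\nu>0$. Let $I_j$ be disjoint intervals of lengths $\ell_j$, each
satisfying the hypothesis $\delta\le\ell$ of Lemma \ref{lower}. Put $M_j=M_{I_j}$ and
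$V_j=\ell_j\psi(\sup I_j)^m$. Extend a finite sum $\sum\xi_ju_{I_j}$ with $\xi_j>0$, and
apply \eqref{low1} in each of the disjoint cylinders $Z_{I_j}$. We obtain
$\sum\xi_j^qM_j\ls(\sum\xi_j^pV_j)^{q/p}$. The choice $\xi_j=(M_j/V_j)^{1/(p-q)}$ makes
the two sums equal, and therefore
\begin{equation}\label{sum}
\sum_jM_j^{\frac p{p-q}}V_j^{-\frac q{p-q}}<\infty .
\end{equation}

Choose $1=T_0>T_1>\dots\to0$ with $\psi(T_j)=2^{-j}\psi(1)$, and first take
$I_j=(T_{j+1},T_j)$. This is allowed, because
$\psi(T_{j+1})=\psi(T_j)-\psi(T_{j+1})\le\ell_j$.

Let $q<m$. Then \eqref{sum} says that $\sum_j\ell_j^{1+\kappa}2^{j\nu}<\infty$. With
$\eta=\nu/(1+\kappa)>0$ we have
\[
2^{j\eta}T_j=\sum_{i\ge j}2^{-(i-j)\eta}\,2^{i\eta}\ell_i ,
\]
so Young's convolution inequality gives $\sum_jT_j^{1+\kappa}2^{j\nu}<\infty$. The
integrand in \eqref{cond} is $t^\kappa\psi^{-\nu}$, and its integral over $I_j$ is at
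most $CT_j^{1+\kappa}2^{j\nu}$. This proves \eqref{cond} for $q<m$.

If $q=m$, the boundedness of the terms in \eqref{sum} gives
\[
\ell_j^n(j+1)^{1-m}\ls M_j\ls V_j^{m/p}\ls2^{-jm^2/p}.
\]
Thus $\ell_j\ls2^{-\eta j}$ for some $\eta>0$, and so $T_j\ls2^{-\eta j}$. In other words,
\begin{equation}\label{poly}
\psi(t)\gtrsim t^{1/\eta}\quad\text{on }(0,1],\qquad\text{if }q=m .
\end{equation}

Now let $q\ge m$, and apply \eqref{sum} to the dyadic intervals $I_k=(2^{-k-1},2^{-k})$.
We have $M_k^{p/(p-q)}\gtrsim2^{-knp/(p-q)}(k+1)^{-\alpha}$, where \eqref{poly} is used
if $q=m$. Hence
\[
\sum_{k\ge1}\Big(\frac{2^{-k}}{\psi(2^{-k})}\Big)^\nu(k+1)^{-\alpha}\,2^{-kn}<\infty .
\]
As $\psi$ is nondecreasing, the $k$-th term dominates, up to a constant, the part of
the integral \eqref{cond} over $(2^{-k},2^{-k+1})$.
\end{proof}

Theorems \ref{suff} and \ref{nec}, together with Lemma \ref{normal}, prove Theorem
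\ref{main}.

\subsection{Proof of Theorem \ref{single}}

\begin{proof}[Proof of Theorem \ref{single}]
After a dilation in $x$, we may work with the normalized function
$\psi(t)=e^{-3}s^{-1}\min\{t,1\}^s$. By Theorem \ref{main}, every pair in $\cS$
satisfies \eqref{range}. For $1\le\beta\le s$, put
\[
d_\beta(p,q):=\frac{1+q+\beta(m-q)}q-\frac{1+ms}p .
\]
Then
\begin{equation}\label{dbeta}
d_\beta(p,q)=\frac{m-q}q\big(\beta-\beta(p,q)\big)\ \text{ if }q\ne m,\qquad
d_\beta(p,m)=\frac nm\Big(1-\frac{p_*}p\Big).
\end{equation}

\medskip\noindent\emph{$(3)$ implies $(1)$ and $(2)$.}
Since $\alpha(p_*,m)>1$, we can fix $0<\gamma<1$ with $\gamma\,\alpha(p_*,m)>1$. Let
$h(t):=\log^\gamma(1/t)$ and
\[
\beta:=\sup\big(\{1\}\cup\{\beta(p,q):(p,q)\in\cS,\ q<m\}\big)\in[1,s].
\]

Suppose first that the supremum is attained. By \eqref{range}, \eqref{dbeta} and $(3)$,
we have $\beta<s$, and on $\cS$ we have $d_\beta\ge0$ if $q\le m$ and $d_\beta>0$ if
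$q>m$. In this case we take
\[
a=t^\beta e^{-2h},\qquad b=t^\beta e^{-h}.
\]
If the supremum is not attained, then $\beta>1$, and on $\cS$ we have $d_\beta>0$ if
$q<m$ and $d_\beta\ge0$ if $q\ge m$. In this case we take
\[
a=t^\beta e^{h},\qquad b=t^\beta e^{2h}.
\]
In both cases $L=h$. As $t\to0$, we have $h\to\infty$, $h=o(\log(1/t))$ and $th'\to0$.
Hence $(a,b)$ is admissible for a small $\tau_0$.

Let $(p,q)\in\cS$. By \eqref{Theta},
\[
\Theta_{p,q}(t)\sim t^{\kappa d_\beta(p,q)-1}\,e^{\zeta h}\,h^{-\frac{(q-1)p}{p-q}},
\]
where the constant $\zeta$ has the sign of $q-m$ in the first case and the sign of
$m-q$ in the second. If $d_\beta(p,q)>0$, this function is integrable at $0$. If
$d_\beta(p,q)=0$ and $q\ne m$, it is integrable because then $\zeta<0$. The only
remaining possibility is $(p,q)=(p_*,m)$, where it equals $t^{-1}h^{-\alpha(p_*,m)}$ and
is integrable by the choice of $\gamma$. By Proposition \ref{key}, $\cR_{a,b}$ is as
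required in $(1)$. Multiplication by one cut-off function supported in $B(0,3)$ gives
the operator in $(2)$.

\medskip\noindent\emph{Each of $(1)$ and $(2)$ implies $(3)$.}
Condition $(3)$ involves two pairs at a time, so we may assume that
$\cS=\{(p_1,q_1),(p_2,q_2)\}$ with $q_1<m<q_2$. Then $(1)$ implies $(2)$, by a cut-off
function that suits both pairs. Let $E$ be as in $(2)$, and suppose that
$\beta(p_2,q_2)\le\beta\le\beta(p_1,q_1)$ for some $\beta$. By \eqref{range},
$1<\beta<s$, and by \eqref{dbeta}, $d_\beta(p_i,q_i)\le0$ for $i=1,2$.

Let $\ell_k=2^{-k-1}$ and $I_k=(\ell_k,2\ell_k)$. We apply \eqref{low2} to $Eu_{I_k}$
with $\varrho=\ell_k^\beta$. For one of the two pairs, which we call $(p,q)$, and for
infinitely many $k$, we obtain
\[
\|DEu_{I_k}\|_{L^q(Z_{I_k})}\gtrsim\ell_k^{\frac{1+q+\beta(m-q)}q}
\ge\ell_k^{\frac{1+ms}p}\sim\|u_{I_k}\|_{W^{1,p}(\Om)} .
\]
Take $N$ such indices, let $u_k=u_{I_k}/\|u_{I_k}\|_{W^{1,p}(\Om)}$, and form
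$u=\sum\pm u_k$ with independent symmetric random signs. The intervals are disjoint, so
$\|u\|_{W^{1,p}(\Om)}\ls N^{1/p}$ for every choice of signs. Since $E$ is linear,
Jensen's inequality with respect to all the signs but the $k$-th shows that
\[
\mathbb E\int_{Z_{I_k}}|DEu|^q\ge\int_{Z_{I_k}}|DEu_k|^q\gtrsim1 .
\]
Summing over the $N$ disjoint cylinders, we arrive at $N\ls N^{q/p}$. As $q<p$, this is
false for large $N$.
\end{proof}

\end{document}
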